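# A short construction of non-conical singular solutions of the one-phase problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong proved that a one-phase cone with an isolated singularity can be perturbed so that it remains singular and its free boundary takes any prescribed nearby position on the unit sphere. We give a short proof of the full theorem. We show only that the linearized operator is onto, using finitely many ordinary differential equations, the Lax–Milgram lemma and one odd reflection. The nonlinear problem is then handled on a single annulus.

## 1. The theorem and what is new

### Setting

Let $d\ge2$ and $\alpha\in(0,1)$. Let $U:\mathbb R^d\to[0,\infty)$ be a one-homogeneous classical solution of the one-phase problem with an isolated singularity at $0$. Thus, away from $0$, the cone $\mathcal C=\{U>0\}$ lies on one side of a $C^{2,\alpha}$ hypersurface, and
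$$\Delta U=0\ \text{ in }\mathcal C,\qquad \nabla U=\nu\ \text{ on }\partial\mathcal C\setminus\{0\},$$
where $\nu$ is the inner unit normal. By [KN], $\partial\mathcal C$ and $U|_{\overline{\mathcal C}}$ are smooth away from $0$. Put
$$S=\partial B_1,\quad \Sigma=\mathcal C\cap S,\quad \Gamma=\partial\Sigma,\quad \Omega=\mathcal C\cap B_1,\quad F=\partial\mathcal C\cap B_1 .$$
For $u\ge0$ write $\Omega_u=\{u>0\}\cap B_1$ and $F_u=\partial\Omega_u\cap B_1$. For $D=\Omega$, $F$ or $B_1$, the weighted Hölder norm is
$$\|h\|_{C^{k,\alpha}_\mu(D)}=\sup_{0<r\le1/2}r^{-\mu}\,\|h(r\,\cdot)\|_{C^{k,\alpha}(r^{-1}D\,\cap\,\{1<|x|<2\})}.$$

We use the deformations of [J]. For $\xi\perp x$, let
$$\exp_x\xi=\cos(|\xi|/|x|)\,x+\operatorname{sinc}(|\xi|/|x|)\,\xi$$
be the exponential map of the sphere through $x$. Each point of a thin conical neighbourhood of $\partial\mathcal C\setminus\{0\}$ is uniquely $x=\exp_{x_*}(\tau\nu_{x_*})$, with $x_*\in\partial\mathcal C$ and $|\tau|<\tau_0|x|$. Note that $|x_*|=|x|$. Fix a smooth cutoff $\chi$ supported in $[-\tau_0/2,\tau_0/2]$ and equal to $1$ on $[-\tau_0/4,\tau_0/4]$. For a function $f$ on $\overline F\setminus\{0\}$, set
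$$X_f(x)=\chi(\tau/|x|)\,f(x_*)\,\partial_\tau\exp_{x_*}(\tau\nu_{x_*}),\qquad \Phi_f(x)=\exp_xX_f(x),\qquad\Phi_f(0)=0,$$
with $X_f=0$ outside the neighbourhood. Then $X_f=f\nu$ on $\overline F\setminus\{0\}$, and $\Phi_f$ maps this set onto the spherical normal graph
$$G(f)=\{\exp_x(f(x)\nu_x):x\in\overline F\setminus\{0\}\}.$$

**Theorem.** *Let $\mu\ge1$. There are $\delta,C>0$, depending only on $d,\alpha,U,\mu$, with the following property. For every $\varphi\in C^{2,\alpha}(\Gamma)$ with $\|\varphi\|:=\|\varphi\|_{C^{2,\alpha}(\Gamma)}\le\delta$, there are $f\in C^{2,\alpha}_\mu(F)$ and a non-negative $u\in C^{0,1}(\overline{B_1})\cap C^{2,\alpha}_{\rm loc}(\overline{\Omega_u}\setminus\{0\})$ such that*
$$\Delta u=0\ \text{ in }\Omega_u,\qquad \partial_{\nu_u}u=1\ \text{ on }F_u\setminus\{0\},\qquad \overline{F_u}\setminus\{0\}=G(f),\qquad f=\varphi\ \text{ on }\Gamma,$$
*where $\nu_u$ is the inner unit normal, and*
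$$\|f\|_{C^{2,\alpha}_\mu(F)}+\|u\circ\Phi_f-U\|_{C^{2,\alpha}_\mu(\Omega)}\le C\|\varphi\|.$$

Taking $\|\varphi\|\le\min(\delta,\epsilon/C)$ gives Jeong's main theorem [J, Theorem 2.3]. That theorem is stated for $\mu$ different from the indicial roots, a restriction we do not need.

### Previous work

Caffarelli, Hardt and Simon [CHS] constructed the analogous perturbations of minimal cones. For the one-phase problem, Engelstein, Restrepo and Zhao [ERZ] and Carducci and Velichkov [CV] study the convergence of a given solution to a cone. The former also solve an inhomogeneous linearized problem, using two eigenfunction expansions. To my knowledge, the only previous proof of the existence theorem is Jeong's, which adapts [CHS].

### What is new

The contribution is the proof. As in [CHS] and [J], we linearize and iterate. Four changes remove most of the work.

1. **Hölder norms are square-summed over the scales.** The interior and boundary data then lie in $L^2$ of a half-cylinder, and Lax–Milgram treats both at once. This removes the dyadic extension operator for Robin data, the infinite series of variation-of-constants integrals and its estimate on every sphere [J, Lemma 2.9, Proposition 2.10].
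2. **We reflect across the sphere.** This is an exact symmetry of the linear problem, so it eliminates the corner along $\Gamma$. Jeong instead reflects across the curved free boundary. That requires flattening, a gauge change, $W^{2,p}$ theory and a second reflection [J, Proposition 4.1].
3. **Only surjectivity is proved.** No solution operator is constructed, and no estimate at the corner is needed. The open mapping theorem supplies the bound, as in Graves' theorem [G].
4. **The remainder is never computed.** Smoothness on one annulus and scaling replace the explicit quadratic estimates of [J, Lemma 2.7].

From [J] we keep the shape-derivative unknown $z$ and the observation that low modes can be adjusted inside $\Sigma$ without affecting $\Gamma$. The splitting into low and high modes is as in [CHS]. Cylindrical coordinates and odd reflection are classical.

## 2. Standard facts and function spaces

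On $\partial\mathcal C\setminus\{0\}$ put $H=-D^2U(\nu,\nu)$ and $\mathcal B=\partial_\nu+H$. The function $H$ is homogeneous of degree $-1$, and $\nu$ is tangent to the spheres about $0$. We use three textbook facts. None involves weights, conical points or corners.

**(F1) Whitney extension** [St, Chapter VI, §2]. *Let $M$ be a closed smooth manifold and $\psi_j\in C^{2-j,\alpha}(M)$ for $j=0,1,2$. There is $\psi\in C^{2,\alpha}(\mathbb R\times M)$, supported as close to $\{0\}\times M$ as we wish, with $\partial_t^j\psi(0,\cdot)=\psi_j$.*

(A partition of unity reduces this to a chart. There, Taylor's theorem shows that $(\partial^\beta\psi_j)_{|\beta|+j\le2}$ is a Whitney jet on $\{t=0\}$.)

**(F2) Local Schauder regularity at a smooth boundary** ([T, Chapter 3]; see also [ADN]). *Let $I\Subset I'$ be bounded open intervals, and let $P=\partial_t^2+\Delta_S+\beta\partial_t+\gamma$ with $\beta,\gamma$ constant. Suppose that $y\in H^1(I'\times\Sigma)$ weakly solves $Py=g$, with $\mathcal By=h$ on $I'\times\Gamma$, where $g\in C^{0,\alpha}$ and $h\in C^{1,\alpha}$. Then $y$ is a classical solution, and*
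$$\|y\|_{C^{2,\alpha}(I\times\overline\Sigma)}\le C\big(\|y\|_{L^2(I'\times\Sigma)}+\|g\|_{C^{0,\alpha}(I'\times\overline\Sigma)}+\|h\|_{C^{1,\alpha}(I'\times\Gamma)}\big).$$

**(F3) The Robin spectrum.** By the trace inequality
$$\int_\Gamma\phi^2\le\varepsilon\int_\Sigma|\nabla\phi|^2+C_\varepsilon\int_\Sigma\phi^2\qquad(\varepsilon>0),\tag{1}$$
the form $q(\phi,\xi)=\int_\Sigma\nabla\phi\cdot\nabla\xi-\int_\Gamma H\phi\xi$ satisfies $q(\phi,\phi)\ge\frac12\|\phi\|_{H^1}^2-C\|\phi\|_{L^2}^2$. Hence $L^2(\Sigma)$ has an orthonormal basis of eigenfunctions $\phi_k\in H^1(\Sigma)$ of $q$, with eigenvalues $\lambda_k\to\infty$.

Fix $\kappa>\mu$ such that $c:=\kappa(\kappa+d-2)$ is not an eigenvalue. Let $\Pi$ be the $L^2$-orthogonal projection onto the finite-dimensional space $E=\operatorname{span}\{\phi_k:\lambda_k<c\}$. On $E^\perp$, the quantity $q(\phi,\phi)-c\|\phi\|_{L^2}^2$ dominates a positive multiple of $\|\phi\|_{L^2}^2$. Combined with the lower bound in (F3), this gives $c_1>0$ such that
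$$q(\phi,\phi)-c\|\phi\|_{L^2}^2\ge c_1\|\phi\|_{H^1}^2\qquad\text{whenever }\Pi\phi=0.\tag{2}$$

Let $A=\overline{\mathcal C}\cap\{e^{-2}\le|x|\le1\}$ and $A'=A\cap\partial\mathcal C$. Let $\Lambda^k_\sigma(\Omega)$ be the Banach space of functions on $\overline\Omega\setminus\{0\}$ with finite norm
$$\Big(\sum_{j\ge0}e^{2\sigma j}\,\|z(e^{-j}\,\cdot)\|^2_{C^{k,\alpha}(A)}\Big)^{1/2}.$$
Define $\Lambda^k_\sigma(F)$ in the same way, with $A'$ in place of $A$. Every interval $(r,2r)\subset(0,1)$ lies in some $[e^{-j-2},e^{-j}]$, so $\Lambda^k_\sigma$ embeds continuously in $C^{k,\alpha}_\sigma$. Set
$$\mathcal X=\Lambda^2_\kappa(\Omega),\qquad \mathcal Y=\Lambda^0_{\kappa-2}(\Omega)\times\Lambda^1_{\kappa-1}(F)\times C^{2,\alpha}(\Gamma).$$

## 3. The linear problem

**Proposition.** *The bounded operator $T:\mathcal X\to\mathcal Y$, $Tz=(\Delta z,\ \mathcal Bz,\ z|_\Gamma)$, is onto.*

*Proof.* Write $x=e^{-t}\theta$ with $(t,\theta)\in Z=(0,\infty)\times\Sigma$. Write the unknown as $z=|x|^\kappa y$ and the data as $(|x|^{\kappa-2}g,\ |x|^{\kappa-1}h,\ \varphi)$. With $b=\kappa+\frac{d-2}2>0$, the problem becomes
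$$Ly:=y_{tt}-2by_t+cy+\Delta_Sy=g\ \text{ in }Z,\qquad \mathcal By=h\ \text{ on }(0,\infty)\times\Gamma,\tag{3}$$
together with $y=\varphi$ on $\{0\}\times\Gamma$.

Up to equivalence, our norms become the $\ell^2$ sums of the unweighted Hölder norms of $y,g,h$ on the slabs $j\le t\le j+2$. In particular $g,h\in L^2$.

Let $V=\{\zeta\in H^1(Z):\zeta(0,\cdot)=0\}$. The weak form of (3) is $a(y,\zeta)=\ell(\zeta)$ for all $\zeta\in V$, where
$$a(y,\zeta)=\int_Z(y_t\zeta_t+2by_t\zeta-cy\zeta)+\int_0^\infty q(y,\zeta)\,dt,\qquad \ell(\zeta)=-\int_Zg\zeta-\int_{(0,\infty)\times\Gamma}h\zeta .$$
Both $a$ and $\ell$ are bounded on $H^1(Z)$. The projection $\Pi$, applied for each $t$, is bounded on $H^1(Z)$, preserves $V$, and satisfies $a(\Pi y,\zeta)=a(y,\Pi\zeta)$.

**Step 1: low modes.** For each of the finitely many $k$ with $\lambda_k<c$, consider
$$m_k''-2bm_k'+(c-\lambda_k)m_k=\int_\Sigma g(t,\cdot)\phi_k+\int_\Gamma h(t,\cdot)\phi_k .$$
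The right side, extended by zero to $t<0$, lies in $L^2(\mathbb R)$. The symbol $-\omega^2-2ib\omega+c-\lambda_k$ has no real zero, so the Fourier transform gives a solution $m_k\in H^2(\mathbb R)$. Integrating by parts, we see that $y^0=\sum m_k\phi_k\in H^1(Z)$ satisfies
$$a(y^0,\zeta)=\ell(\Pi\zeta)\qquad(\zeta\in V).$$

**Step 2: the values at $t=0$.** By (F1), applied in a tubular neighbourhood of $\Gamma$ in $S$, there is $\psi_0\in C^{2,\alpha}(S)$ with
$$\psi_0=\varphi,\qquad\partial_\nu\psi_0=h(0,\cdot)-H\varphi\qquad\text{on }\Gamma.$$
The subspace $\Pi(C_c^\infty(\Sigma))$ is dense in the finite-dimensional space $E$, so it equals $E$. After adding a function in $C_c^\infty(\Sigma)$ to $\psi_0$, we may therefore also assume that $\Pi\psi_0=y^0(0,\cdot)$.

Extend $g(0,\cdot)$ to some $g_0\in C^{0,\alpha}(S)$. By (F1) again, there is a compactly supported $\psi\in C^{2,\alpha}(\mathbb R\times S)$ with
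$$\psi=\psi_0,\qquad \psi_t=0,\qquad \psi_{tt}=g_0-c\psi_0-\Delta_S\psi_0\qquad\text{at }t=0.$$
Thus
$$g-L\psi\ \text{ and }\ h-\mathcal B\psi\ \text{ vanish at }t=0.\tag{4}$$

**Step 3: high modes.** For $\zeta\in V$ we have $\int_Z\zeta_t\zeta=0$. So by (2), $a$ is coercive on the closed subspace $V'=(1-\Pi)V$. The Lax–Milgram lemma gives $y^1\in(1-\Pi)\psi+V'$ with $a(y^1,\cdot)=\ell$ on $V'$. Since $\Pi y^1=0$, this means
$$a(y^1,\zeta)=\ell((1-\Pi)\zeta)\qquad(\zeta\in V).$$
Hence $y=y^0+y^1\in H^1(Z)$ is a weak solution of (3). Its trace at $t=0$ is $\Pi\psi_0+(1-\Pi)\psi_0=\psi_0$.

**Step 4: regularity.** The function $\xi=e^{-bt}(y-\psi)$ lies in $V$ and weakly solves
$$(\partial_t^2+\Delta_S+c-b^2)\,\xi=e^{-bt}(g-L\psi),\qquad \mathcal B\xi=e^{-bt}(h-\mathcal B\psi).$$
Both operators are invariant under $t\mapsto-t$. Extend $\xi$ and the two right sides to be odd in $t$. The result is an $H^1$ weak solution on $\mathbb R\times\Sigma$: the even part of a test function contributes nothing, and the odd part restricts to an element of $V$.

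The odd extension of a $C^{0,\alpha}$ or $C^{1,\alpha}$ function that vanishes at $t=0$ lies in the same class. So by (4), we may apply (F2) on the smooth cylinder $\mathbb R\times\overline\Sigma$. It follows that $y\in C^{2,\alpha}_{\rm loc}([0,\infty)\times\overline\Sigma)$, that (3) holds classically, and that $y=\varphi$ on $\{0\}\times\Gamma$.

Finally, apply (F2) to $y$ with $I=(j,j+2)$ and $I'=(j-1,j+3)$, for $j\ge1$. By translation invariance, the constant is independent of $j$. Squaring and summing gives
$$\sum_{j\ge1}\|y\|^2_{C^{2,\alpha}([j,j+2]\times\overline\Sigma)}<\infty .$$
We have just shown that the term $j=0$ is finite too. Hence $z\in\mathcal X$. ∎

## 4. Proof of the theorem

### The equation

Given a small $z$, put
$$f=-z|_{\overline F\setminus\{0\}},\qquad X=X_f,\qquad\Phi=\Phi_f,\qquad v=U+z+X\cdot\nabla U,\qquad p=(D\Phi)^{-T}\nabla v .$$
On $\overline F\setminus\{0\}$ we have $X=-z\nu$, so $v=0$ there. If $v=u\circ\Phi$, the chain rule gives $p=(\nabla u)\circ\Phi$ and $Dp\,(D\Phi)^{-1}=(D^2u)\circ\Phi$. We therefore define
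$$N_1(z)=\operatorname{tr}\big(Dp\,(D\Phi)^{-1}\big),\qquad N_2(z)=\tfrac12(|p|^2-1)\big|_F,\qquad N(z)=(N_1(z),N_2(z),z|_\Gamma).$$
Then $N(0)=0$, and we want to solve $N(z)=(0,0,-\varphi)$.

### One annulus

Since $|x_*|=|x|$, the same formulas define a map
$$(N_1,N_2):C^{2,\alpha}(A)\to C^{0,\alpha}(A)\times C^{1,\alpha}(A')$$
near $0$. This map is smooth. Indeed, $X$ and $v-U$ are bounded linear functions of $z$, and Hölder spaces are Banach algebras. The cosine and sinc factors in $\Phi$ are entire power series in $|X|^2/|x|^2$, and $(D\Phi)^{-1}$ is a Neumann series.

Let a dot denote the derivative at $0$ in the direction $z$. Then $\dot\Phi=X$, so
$$\dot p=\nabla(z+X\cdot\nabla U)-(DX)^T\nabla U=\nabla z+D^2U\,X.$$
Consequently
$$\dot N_1=\operatorname{div}\dot p-\operatorname{tr}(D^2U\,DX)=\Delta z+X\cdot\nabla\Delta U=\Delta z,\qquad \dot N_2=\nu\cdot\dot p=\mathcal Bz .$$
The remainders $R_1=N_1-\Delta$ and $R_2=N_2-\mathcal B$ are thus smooth, and they vanish at $0$ together with their first derivatives. So for small $s$, they are $Cs$-Lipschitz on the ball of radius $s$ in $C^{2,\alpha}(A)$.

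### All annuli

For $z\in\mathcal X$, let $z_j=e^jz(e^{-j}\,\cdot)|_A$. Then
$$\|z\|_{\mathcal X}^2=\sum_{j\ge0}e^{2(\kappa-1)j}\|z_j\|^2_{C^{2,\alpha}(A)} .$$
In particular $\|z_j\|_{C^{2,\alpha}(A)}\le\|z\|_{\mathcal X}$, because $\kappa\ge1$. The construction of $X$, $\Phi$ and $v$ commutes with this rescaling, so
$$R_1(z)(e^{-j}\,\cdot)=e^jR_1(z_j),\qquad R_2(z)(e^{-j}\,\cdot)=R_2(z_j).$$
Given $z,z'\in\mathcal X$ of norm at most $s$, apply the Lipschitz bound on $A$ to $z_j$ and $z_j'$. Square it, multiply by $e^{2(\kappa-1)j}$, and sum over $j$. This shows that $R=N-T=(R_1,R_2,0)$ maps the ball of radius $s$ in $\mathcal X$ into $\mathcal Y$ and is $Cs$-Lipschitz there.

### Solving the equation

We use Graves' iteration [G]. By the Proposition and the open mapping theorem, there is $K$ such that every $\eta\in\mathcal Y$ has a $T$-preimage of norm at most $K\|\eta\|$. Fix $s$ so small that $R$ is $\frac1{2K}$-Lipschitz on the closed ball of radius $s$.

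Let $\eta=(0,0,-\varphi)$ with $\|\varphi\|\le s/(2K)$. Starting from $z^0=0$, choose $z^{n+1}$ with
$$T(z^{n+1}-z^n)=\eta-N(z^n),\qquad\|z^{n+1}-z^n\|\le K\|\eta-N(z^n)\| .$$
Then $\eta-N(z^{n+1})=R(z^n)-R(z^{n+1})$. By induction, $\|z^n\|\le2K\|\varphi\|\le s$ and $\|\eta-N(z^n)\|\le2^{-n}\|\varphi\|$. So $z^n$ converges to some $z\in\mathcal X$ with
$$N(z)=(0,0,-\varphi),\qquad\|z\|_{\mathcal X}\le2K\|\varphi\| .$$

### Recovering $u$

For this $z$ we have $f=\varphi$ on $\Gamma$. The definitions of $f$, $v$ and $\Phi$, read on each rescaled annulus, give
$$\|f\|_{C^{2,\alpha}_\kappa(F)}+\|v-U\|_{C^{2,\alpha}_\kappa(\Omega)}+\|\Phi-\mathrm{id}\|_{C^{2,\alpha}_\kappa(B_1)}\le C\|\varphi\| .\tag{5}$$

For small $\delta$, the map $\Phi-\mathrm{id}$ is therefore $\frac12$-Lipschitz on $\overline{B_1}$. Moreover, $\Phi$ maps each sphere about $0$ into itself with open and closed image, hence onto itself. So $\Phi$ is a bi-Lipschitz homeomorphism of $\overline{B_1}$, and a $C^{2,\alpha}$ diffeomorphism away from $0$.

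For $x\in\overline\Omega\setminus\{0\}$, let $\rho(x)$ be the distance from $x$ to $\partial\mathcal C$ within the sphere through $x$. Then $U\ge c_2\rho$ for some $c_2>0$, by homogeneity, compactness of $\overline\Sigma$ and $\partial_\nu U=1$. Since $v-U$ vanishes on $\partial\mathcal C$, (5) gives $|v-U|\le C\|\varphi\|\rho$. Hence $v\ge U/2$ for small $\delta$.

Extend $v$ by zero to $\overline{B_1}$. The extension is Lipschitz, because $v$ has bounded gradient in $\Omega$ and vanishes on $F$. Put $u=v\circ\Phi^{-1}$. Then $u$ is non-negative and Lipschitz, and
$$\Omega_u=\Phi(\Omega),\qquad\overline{F_u}\setminus\{0\}=G(f),\qquad u\in C^{2,\alpha}_{\rm loc}(\overline{\Omega_u}\setminus\{0\}).$$
The equation $N_1(z)=0$ says that $\Delta u=0$ in $\Omega_u$. The equation $N_2(z)=0$ says that $|\nabla u|=1$ on $F_u\setminus\{0\}$. Since $u$ vanishes there and is positive in $\Omega_u$, this means $\partial_{\nu_u}u=1$. The estimate in the theorem follows from (5), because $\kappa>\mu$. ∎

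## 5. Properties of the solutions

For completeness, we derive from (5) the further properties obtained in [J]. The last two arguments follow [J, §3].

**The origin is singular, and $u$ is not conical if $\varphi\not\equiv0$.** Since $\kappa>1$, we have $\Phi(rx)/r\to x$ and $u(rx)/r\to U(x)$ locally uniformly as $r\to0$. If $\Omega_u$ were a $C^1$ domain near $0$, then $\mathcal C$ would be a half-space, contrary to the assumption on $U$. If $u$ were one-homogeneous, then $u=U$, so $f=0$ and $\varphi=0$.

**Non-degeneracy.** There is $c_3>0$ with $\sup_{B_r(x_0)}U\ge c_3r$ for all $x_0\in\partial\mathcal C$ and $r>0$. For $r\le2|x_0|$, evaluate $U$ at $x_0+\varepsilon r\nu$ with a small fixed $\varepsilon$. For $r>2|x_0|$, use $B_{r/2}(0)\subset B_r(x_0)$.

Now let $x=\Phi(x_0)\in F_u$ and $B_r(x)\subset B_1$. Then $\Phi(B_{r/2}(x_0))\subset B_r(x)$, and $u\circ\Phi\ge U/2$. Hence $\sup_{B_r(x)}u\ge c_3r/4$.

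**Strict stability.** Let $H_u=-D^2u(\nu_u,\nu_u)$ be the mean curvature of $F_u\setminus\{0\}$. For Lipschitz $\phi$ with compact support in $B_1\setminus\{0\}$, put
$$Q_u(\phi)=\int_{\Omega_u}|\nabla\phi|^2-\int_{F_u}H_u\phi^2 .$$
Suppose that $Q_U(\phi)\ge c_0\int_\Omega\phi^2/|x|^2$ for some $c_0>0$ and all such $\phi$. Combining this with (1), integrated over the spheres about $0$, gives
$$\int_\Omega|\nabla\phi|^2+\int_F\frac{\phi^2}{|x|}\le C\,Q_U(\phi).$$
By (5), $|D\Phi-I|\le C\|\varphi\|$ and $|H_u\circ\Phi-H|\le C\|\varphi\|/|x|$. A change of variables therefore gives $Q_u(\phi\circ\Phi^{-1})\ge(1-C\|\varphi\|)\,Q_U(\phi)$. Since $|\Phi(x)|=|x|$, we conclude that for small $\|\varphi\|$,
$$Q_u(\phi)\ge\frac{c_0}2\int_{\Omega_u}\frac{\phi^2}{|x|^2}.$$
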